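\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}

\title{Gowers uniformity at and below the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Gowers uniformity of every order, with quasipolynomial savings, for two kinds of triple convolutions in all short intervals $(X,X+H]$. The first are the bilinear sieve weights $\alpha*\beta*1$ with arbitrary bounded coefficients. For $X^{1/3}\le H\le X^{1/2}$ we reach the level $H^{7/4}X^{-1/4-\eps}$, where the Type I estimate stops at $H$. It follows that every admissible system of affine-linear forms of finite complexity takes values with at most two prime factors in all intervals of length $X^{0.46}$. The second is the ternary divisor function, for which we lower the exponent $5/9$ of Matom\"aki, Shao, Tao and Ter\"av\"ainen to $1/2$. None of these exponents depends on the order of the norm.
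\end{abstract}
\maketitle

\section{Statement of the results}

This paper concerns higher order uniformity in intervals $(X,X+H]$ with $H$ close to $X^{1/2}$ or smaller. For a function $f$ on a finite interval $I\subset\Z$, extended by zero, put
\[
 \|f\|_{U^k(\Z)}^{2^k}=\sum_{n\in\Z,\,\mathbf h\in\Z^k}\ \prod_{\omega\in\{0,1\}^k}\mathcal C^{|\omega|}f(n+\omega\cdot\mathbf h),
 \qquad \|f\|_{U^k(I)}=\frac{\|f\|_{U^k(\Z)}}{\|\1_I\|_{U^k(\Z)}},
\]
where $\mathcal C$ is complex conjugation.

Matom\"aki, Shao, Tao and Ter\"av\"ainen \cite{MSTT} proved that the von Mangoldt function $\Lambda$ is close to a simple model in these norms when $H\ge X^{5/8+\eps}$. Ter\"av\"ainen \cite{T} obtained quasipolynomial savings in that range, and Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang \cite{MPPTW} lowered the exponent in the qualitative result to $3/5$. For linear phases, Pliego and Wang \cite{PW} have estimates down to the exponent $0.58$.

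For general nilsequences, the minor arc estimates in these works come from three kinds of sums:
\begin{itemize}[leftmargin=2em]
\item Type I sums $\alpha*1$, with $\alpha$ supported below $H$;
\item Type $I_2$ sums $\alpha*1*1$, with $\alpha$ supported below $H^{3/2}X^{-1/2}$;
\item Type II sums $\alpha*\beta$, with $\alpha$ supported in $[X/H,H]$.
\end{itemize}
The last range disappears at $H=X^{1/2}$. Below that point a sieve has only the level $H$ at its disposal, and this is too little for the known weighted sieves to produce numbers with at most two prime factors. We add two estimates to the list, each of which uses three variables.

To state the first we need a model function. If $\lambda$ is finitely supported and $f=\lambda*1$, then
\[
 f(n)=\sum_{q\ge1}\kappa_qc_q(n),\qquad \kappa_q=\sum_{u\equiv0\ (q)}\frac{\lambda(u)}u,
\]
where $c_q$ is the Ramanujan sum. We set
\begin{equation}\label{eq:model}
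 f^\sharp(n)=\sum_{q\le w}\kappa_qc_q(n),\qquad w=\exp\bigl((\log X)^{1/10}\bigr).
\end{equation}

\begin{theorem}[Uniformity beyond the length of the interval]\label{thm:sieve}
Let $k\ge2$ and $\eps>0$. There is $c=c(k,\eps)>0$ with the following property. Let $X^{1/3}\le H\le X^{1/2}$, and let $\alpha,\beta$ be $1$-bounded sequences supported on $[1,N_0]$ and $[1,L_0]$, where
\begin{equation}\label{eq:ranges}
 N_0\le HX^{-\eps},\qquad N_0L_0^2\le H^{5/2}X^{-1/2-\eps}.
\end{equation}
Then $f=\alpha*\beta*1$ satisfies
\[
 \|f-f^\sharp\|_{U^k(X,X+H]}\ll_{k,\eps}\exp\bigl(-(\log X)^c\bigr).
\]
\end{theorem}

Thus the level $N_0L_0$ may be $H^{7/4}X^{-1/4-\eps}$, which is $X^{5/8-\eps}$ when $H=X^{1/2}$. The ranges \eqref{eq:ranges} are those in which the untwisted sum of $f$ was evaluated in the work on almost primes of Halberstam, Heath-Brown and Richert \cite{HHR} and of Iwaniec and Laborde \cite{IL}. The theorem says that uniformity of all orders costs nothing in these ranges.

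For the ternary divisor function we use the model $d_3^\sharp$ of \cite[(1.2)]{MSTT}. It has the form
\begin{equation}\label{eq:d3model}
 d_3^\sharp(n)=\sum_{m\mid n,\ m\le X^{2/15}}P_m(\log n),
\end{equation}
where the $P_m$ are explicit polynomials of degree at most two with coefficients $O(d_2(m))$. The next result was known for $H\ge X^{5/9+\eps}$, with a qualitative bound for the Gowers norm \cite[Theorems 1.1(iii) and 1.5(ii)]{MSTT}.

\begin{theorem}[The ternary divisor function]\label{thm:d3}
Let $k\ge2$, $\eps>0$ and $X^{1/2+\eps}\le H\le X^{1-\eps}$. Then, for some $c=c(k,\eps)>0$,
\[
 \|d_3-d_3^\sharp\|_{U^k(X,X+H]}\ll_{k,\eps}\exp\bigl(-(\log X)^c\bigr).
\]
Moreover, for all $d,D$ there is $c'=c'(d,D,\eps)>0$ such that
\[
 \Bigl|\sum_{X<n\le X+H}(d_3-d_3^\sharp)(n)\Phi(n)\Bigr|\ll_{d,D,\eps}HX^{-c'}
\]
for every $1$-bounded nilsequence $\Phi$ of degree $d$ and dimension $D$ whose complexity and Lipschitz norm are at most $X^{c'}$.
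\end{theorem}

\subsection{Applications and extensions}
Theorem \ref{thm:sieve} gives a local-to-global principle for almost primes in intervals shorter than the gaps between consecutive squares.

\begin{theorem}[Linear equations below the square-root barrier]\label{thm:P2}
Fix $r,t\ge1$ and $C_0\ge2$. Let $\psi_1,\dots,\psi_t\colon\Z^r\to\Z$ be affine-linear forms whose linear parts are nonzero, pairwise non-proportional, and have coefficients bounded by $C_0$. Suppose that $X\le\psi_i(\mathbf n)\le C_0X$ for all $i$ and all $\mathbf n\in\{1,\dots,H\}^r$. Put
\[
 \mathfrak S=\prod_p\beta_p,\qquad
 \beta_p=\E_{\mathbf n\in(\Z/p\Z)^r}\prod_{i=1}^t\frac p{p-1}\1_{p\nmid\psi_i(\mathbf n)}.
\]
The following hold as $X\to\infty$, uniformly in the forms.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $X^{23/50}\le H\le X$, then the number of $\mathbf n\in\{1,\dots,H\}^r$ for which every $\psi_i(\mathbf n)$ has at most two prime factors, counted with multiplicity, is at least
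\[
 (\mathfrak S-o(1))\frac{H^r}{(25\log X)^t}.
\]
\item If $1/3<\theta<1/2$ is fixed and $X^\theta\le H\le X$, then the number of such $\mathbf n$ for which every $\psi_i(\mathbf n)$ is prime is at most
\[
 (\mathfrak S+o(1))\Bigl(\frac8{7\theta-1}\Bigr)^t\frac{H^r}{(\log X)^t}.
\]
\end{enumerate}
\end{theorem}

For instance, every large odd $N$ is a sum $n_1+n_2+n_3$ with $|n_i-N/3|\le N^{0.46}$, where each $n_i$ has at most two prime factors. For a single form the exponent $1/2$ is due to Chen \cite{Chen}; it was lowered in \cite{HHR,IL}, and later to $101/232$ by Wu \cite{Wu}. For translation-invariant systems, such as arithmetic progressions, one can find solutions by combining results of that kind with the relative Szemer\'edi theorem \cite{GT}. That route is not available for general systems. In (ii), the level $H$ would give $2/\theta$ in place of $8/(7\theta-1)$.

The question behind this work is whether $\Lambda$ itself is Gowers uniform for $H\ge X^{1/2+\eps}$. We fall short of that, and we do not shorten the known range for $\Lambda$. In particular, our estimates do not treat a product of five variables of size $X^{1/5}$.

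\subsection{Outline of the proof}
We use the framework of \cite{T}. By the inverse theorem of Leng, Sah and Sawhney \cite{LSS} and a descent on the step, it is enough to prove two things. One is an untwisted estimate in arithmetic progressions. The other is that a large correlation with a nilcharacter $F(g(n)\Gamma)$ forces $g$ to factor through a group of lower step. There are three new points in the proof of the latter.

\emph{Lines in three dimensions.} The Type $I_2$ estimate of \cite{MSTT} cuts a neighbourhood of a hyperbola into progressions. For $d_3$ we work instead in the set of $(n_1,n_2,n_3)$ with $n_1n_2n_3\in(X,X+H]$. For $\alpha*\beta*1$ we remove $\alpha$ by Cauchy--Schwarz, freeze the two arguments $l,l'$ of $\beta$, and work in the set
\[
 \{(n,m,m'):\ l\mid m,\ l'\mid m',\ nm,nm'\in(X,X+H]\}.
\]
Each set splits into nearly flat cells. Our hypotheses say that an average cell contains many lattice points. A covering argument then yields many directions along which the summand fails to cancel (Lemma \ref{lem:lines}). We never need to know the shape of the lattice in an individual cell.

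\emph{The top coefficient.} Leng's equidistribution theorem \cite{Leng} turns the lack of cancellation on a line into a statement about scalar polynomials. The leading coefficient on the line depends only on its direction, and the directions fill a dense part of a box. Vinogradov's lemma therefore applies.

\emph{The lower coefficients.} Unlike in the Type $I_2$ case, the resulting bound is too weak by a power of $X/H$. We recover the loss from the next coefficients. They vary slowly from one cell to the next, and a slowly varying quantity that is often very close to an integer can hardly vary at all (Lemma \ref{lem:slow}).

Our functions are only divisor-bounded, so we also need a form of the inverse theorem that assumes just a moment bound. This is Lemma \ref{lem:inverse}.

\section{Notation}

Throughout, $X$ and $H$ are positive integers, $X$ is large, and $I=(X,X+H]\cap\Z$. We may assume $0<\eps\le1/10$. We write $[K]=\{1,\dots,\lfloor K\rfloor\}$, $\e(x)=e^{2\pi ix}$, and $\|x\|$ for the distance from $x$ to $\Z$. The symbol $\E$ denotes an average. Implied constants, and constants called $C$, may depend on $\eps$, $k$ and the degree $d$, but never on the dimension $D$ of a nilmanifold. The value of $C$ may differ between statements.

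The maximal sum $|\sum_{n\in I}a(n)|^*$ is the largest value of $|\sum_{n\in P}a(n)|$ over arithmetic progressions $P\subset I$. We often use Shiu's bound \cite{Shiu}: for fixed $j$ and $\eta>0$,
\begin{equation}\label{eq:shiu}
 \sum_{x<n\le x+y}d_2(n)^j\ll_{j,\eta}y(\log X)^{2^j-1}\qquad(0\le x\le X^2,\ X^\eta\le y\le X^2).
\end{equation}
Since $d_3\le d_2^2$, this also controls the moments of $d_3$.

A real polynomial $\sum_jc_jt^j$ is \emph{$(Q,K)$-flat} if $\|c_j\|\le QK^{-j}$ for all $j\ge1$. Flatness implies a bound $O(Q)$ for the norm $C^\infty([K])$ used in \cite{T,Leng}. Conversely, if a polynomial of degree $d$ has that norm at most $Q$, then $d!$ times the polynomial is $(O(Q),K)$-flat. Both facts follow on passing between monomials and binomial coefficients.

\section{Quantitative nilsequence inputs}

\subsection{Nilsequences}
We use the definitions of \cite[Section 3.1]{T} for filtered nilmanifolds, polynomial sequences, horizontal characters and vertical nilcharacters. Always $D\ge2$ and $R\ge\log X$.

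\begin{definition}
A \emph{$(D,R)$-nilsequence} of degree $d$ is a function $\Phi(n)=F(g(n)\Gamma)$, where $G/\Gamma$ has degree at most $d$, dimension at most $D$ and complexity at most $R$, the sequence $g$ is polynomial, and $F$ is $1$-bounded and $R$-Lipschitz. Its \emph{step} is the step $s$ of $G$.

We call $\Phi$ \emph{reduced} if $s\ge1$, the last nontrivial lower central subgroup $G^{(s)}$ is one-dimensional, and $F$ is a vertical nilcharacter with a nonzero frequency $\xi$ of size at most $R$.

A reduced $\Phi$ \emph{descends at cost $Q$} if $g=\epsilon g_*\gamma$ on $I$ for polynomial sequences $\epsilon,g_*,\gamma$, where $\epsilon$ is $(Q,I)$-smooth, $\gamma$ is $Q$-rational, and $g_*$ takes values in a connected $Q$-rational subgroup of step less than $s$.
\end{definition}

The first input is \cite[Theorem 4]{Leng}, in the form quoted in the proof of \cite[Theorem 3.13]{T}.

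\begin{lemma}[Leng's theorem]\label{lem:leng}
Let $F(g(t)\Gamma)$ be a $(D,R)$-nilsequence of step $s\ge1$, where $F$ is a vertical nilcharacter with a nonzero frequency $\xi$ of size at most $R$. Put $Q=R^{D^C}$. Suppose that $K>Q$ and $|\E_{t\in[K]}F(g(t)\Gamma)|\ge1/R$. Then there are at most $D$ horizontal characters $\eta_i$, of height at most $Q$, such that each $\eta_i\circ g$ is $(Q,K)$-flat and
\begin{equation}\label{eq:bracket}
 \xi([x_1,\dots,x_s])=0\qquad\text{for all }x_1,\dots,x_s\in\bigcap_i\ker\eta_i.
\end{equation}
\end{lemma}

\begin{lemma}[A criterion for descent]\label{lem:criterion}
Let $\Phi$ be a reduced $(D,R)$-nilsequence and let $Q\ge R$. Suppose that horizontal characters $\eta_i$ of height at most $Q$ satisfy \eqref{eq:bracket}, and that each polynomial $h\mapsto\eta_i(g(X+h))$ is $(Q,H)$-flat. Then $\Phi$ descends at cost $Q^{D^C}$.
\end{lemma}

\begin{proof}
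As $\xi$ is injective on $G^{(s)}$, the common kernel has step less than $s$. In particular some $\eta_i$ is nonzero. Apply \cite[Lemma 3.12]{T}, which factors $g$ through the common kernel, to a maximal independent family among the $\eta_i$.
\end{proof}

\begin{lemma}[Two reductions]\label{lem:reductions}
Let $\E_{n\in I}|f(n)|\le1$, and let $\Phi$ be a $(D,R)$-nilsequence of step $s\ge1$ with $|\sum_If\Phi|^*\ge H/R$. Put $Q=R^{D^C}$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item There is a $(D,Q)$-nilsequence $\Phi'$ with $|\sum_If\Phi'|^*\ge H/Q$ that either has step less than $s$ or is reduced of step $s$.
\item If $\Phi$ is reduced and descends at cost $R$, and $H\ge Q$, then $\Phi'$ can be chosen of step less than $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \cite[Lemma 3.10]{T}, applied to the restriction of $f$ to a progression. That lemma is stated for $1$-bounded $f$. Its proof approximates $F$ uniformly by vertical nilcharacters, and uses only the bound for $\E|f|$.

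Part (ii) is the last stage in the proof of \cite[Proposition 7.1]{T}; we recall why the $\ell^1$ bound suffices there. By \cite[Lemma 3.8]{T}, the period of $\gamma(n)\Gamma$ is $R^{D^{O(1)}}$. Cut the extremal progression into $R^{D^{O(1)}}$ progressions of diameter at most $H/R^4$, on each of which $\gamma(n)\Gamma$ is constant. Freezing $\epsilon$ on each piece changes $\Phi$ by at most $R^{-2}$, and so changes the sum by at most $H/R^2$. On some piece, therefore, $f$ correlates with a function $F(\epsilon_0g_*(n)\gamma_0\Gamma)$. This is a nilsequence on $G_*/(G_*\cap\gamma_0\Gamma\gamma_0^{-1})$, where $G_*$ is the subgroup in the factorisation. Its complexity and Lipschitz norm do not involve $f$, and are shown in \cite{T} to be $R^{D^{O(1)}}$.
\end{proof}

The quasipolynomial inverse theorem applies to bounded functions. Truncating a divisor function is too wasteful, because the discarded part exceeds the correlation that the theorem provides. We avoid truncation by passing to dual functions, a device that Manners \cite{Man} calls stashing.

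\begin{lemma}[Inverse theorem under a moment bound]\label{lem:inverse}
Let $0<\delta\le1/\log X$. Suppose that $\E_{n\in I}|f(n)|^{2^k}\le1$ and $\|f\|_{U^k(I)}\ge\delta$. Then $|\sum_If\Phi|^*\ge H/R$ for some $(D,R)$-nilsequence $\Phi$ of degree $k-1$, where $D$ and $\log R$ are at most $(\log(1/\delta))^C$.
\end{lemma}

\begin{proof}
For $1$-bounded $f$ this is \cite[Theorem 1.2]{LSS}, and the correlation then holds on all of $I$; see also \cite[Lemma 3.9]{T}.

Let $f_\omega$, for $\omega\in\{0,1\}^k$, be supported on $I$ with $\E_I|f_\omega|^{2^k}\le1$. Suppose that
\[
 T=H^{-k-1}\sum_{n,\mathbf h}\prod_\omega f_\omega(n+\omega\cdot\mathbf h)
\]
has modulus at least $\rho$. Fix $\omega_0$. Then $T=\E_{x\in I}f_{\omega_0}(x)\cD(x)$, where
\[
 \cD(x)=H^{-k}\sum_{\mathbf h}\prod_{\omega\ne\omega_0}f_\omega(x+(\omega-\omega_0)\cdot\mathbf h).
\]
H\"older's inequality gives $\cD\ll1$ on $I$, and also $\|f_\omega\|_{U^k(I)}\ll1$. By Cauchy--Schwarz, $\E_I|\cD|^2\ge\rho^2$. The left side is the value of $T$ with $\overline\cD\1_I$ in place of $f_{\omega_0}$. The Gowers--Cauchy--Schwarz inequality therefore gives $\|\cD\|_{U^k(I)}\gg\rho^2$. By the bounded case, $\cD$ correlates with a nilsequence $\Phi_{\omega_0}$. In other words, we may replace $f_{\omega_0}$ by $\Phi_{\omega_0}\1_I$ at a quasipolynomial cost in $\rho$.

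Start with $f_\omega=\mathcal C^{|\omega|}f$, and make this replacement for each $\omega_0\ne0$ in turn. Then fix a favourable $\mathbf h$. We find that $f$ correlates on a subinterval of $I$ with $\prod_{\omega\ne0}\Phi_\omega(n+\omega\cdot\mathbf h)$, which is a nilsequence on the product nilmanifold. A bounded composition of quasipolynomial bounds is quasipolynomial.
\end{proof}

\subsection{Scalar polynomials}
The following is Vinogradov's lemma. For one variable see \cite[Lemma 2.3]{MSTT}. The general case follows by treating one variable at a time; see also \cite[Lemma A.11]{Leng}.

\begin{lemma}\label{lem:vin}
Let $r\le3$, $W\ge2$, $0<\delta\le W^{-C}$ and $A_1,\dots,A_r\ge W^C$. Suppose that a real polynomial $\phi(\mathbf x)=\sum c_{\mathbf j}\mathbf x^{\mathbf j}$ of degree $O(1)$ satisfies $\|\phi(\mathbf x)\|\le\delta$ at $A_1\cdots A_r/W$ or more integer points of $\prod_i[-A_i,A_i]$. Then there is an integer $1\le q\le W^C$ with $\|qc_{\mathbf j}\|\le W^C\delta\prod_iA_i^{-j_i}$ for all $\mathbf j$.
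\end{lemma}

\begin{lemma}[Slow variation]\label{lem:slow}
Let $W\ge2$, $0<\delta\le W^{-C}$ and $S\ge W^C$. Let $\phi(y)=\sum c_iy^i$ have degree $O(1)$, with $|c_i|\le WS\delta$ for $i\ge1$. Suppose that $\|\phi(y)\|\le W\delta$ on a $1/S$-separated subset of $[-W,W]$ with at least $S/W$ elements. Then $|c_i|\le W^C\delta$ for $i\ge1$, and $\|c_0\|\le W^C\delta$.
\end{lemma}

\begin{proof}
Rounding $y$ to a multiple of $1/S$ changes $\phi(y)$ by at most $W^{O(1)}\delta$. Lemma \ref{lem:vin}, applied to $x\mapsto\phi(x/S)$, gives $q\le W^{O(1)}$ with $\|qc_iS^{-i}\|\le W^{O(1)}\delta S^{-i}$. For $i\ge1$ we have $|qc_iS^{-i}|\le W^{O(1)}\delta<1/2$, so this distance equals the absolute value. The bound for $c_0$ follows on evaluating $\phi$ at one point of the set.
\end{proof}

\section{Type I and Type \texorpdfstring{$I_2$}{I2} sums, and averaging along lines}

\begin{definition}
A function $f$ on $I$ has the \emph{descent property} if the following holds for some constant $C$. Whenever $R^{D^C}\le X$, every reduced $(D,R)$-nilsequence $\Phi$ of degree $d$ with
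\begin{equation}\label{eq:corr}
 \Bigl|\sum_{n\in I}f(n)\Phi(n)\Bigr|^*\ge H/R
\end{equation}
descends at cost $R^{D^C}$.
\end{definition}

Since $R\ge\log X$, the property passes to linear combinations with $(\log X)^{O(1)}$ terms and coefficients of size $(\log X)^{O(1)}$. When proving it we may take $C$ large. We may therefore assume that every quantity $R^{D^{O(1)}}$ arising in the proof is smaller than any prescribed positive power of $X$.

\begin{lemma}[Type I and Type $I_2$]\label{lem:known}
The following functions have the descent property.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item The convolution of $\alpha$ with $(\log n)^j\1_{n\le2X}$, where $0\le j\le2$, the sequence $\alpha$ is supported on $[1,HX^{-\eps}]$, and $\alpha\ll d_2\cdot(\log X)^{O(1)}$.
\item The convolution of $\alpha$ with the indicator functions of two intervals, where $\alpha$ is $1$-bounded and supported on $[1,A]$, and $X^{1/3}A^{2/3}\le HX^{-\eps}$.
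\end{enumerate}
\end{lemma}

\begin{proof}
Apply \cite[Propositions 4.3 and 4.5]{T} with $\delta=R^{-O(1)}$ and $M=R$. Our hypotheses exclude the alternatives in which $H$ is short.
\end{proof}

The next lemma takes the place of the hyperbola decomposition of \cite{MSTT}.

\begin{lemma}[Averaging along lines]\label{lem:lines}
Let $\mathcal L\subset\R^3$ be a lattice and $\Omega\subset\R^3$ a symmetric convex body. Let $\cP\subset\mathcal L$ lie in a translate of $O(1)\cdot\Omega$. Let $q$ be a positive integer, let $K,K_0\ge1$ and $\rho>0$, and let $\Psi\colon\mathcal L\to\C$ be $1$-bounded. Put
\[
 \cV=q\mathcal L\cap K^{-1}\Omega,\qquad
 \partial\cP=\{p\in\cP:\ p+tv\notin\cP\text{ for some }v\in\cV,\ t\in[K_0]\}.
\]
Call $v\in\cV$ \emph{good} if $|\E_{t\in[K_0]}\Psi(p+tv)|\ge\rho$ for some $p\in\cP$. Then
\[
 \Bigl|\sum_{p\in\cP}\Psi(p)\Bigr|\le2|\partial\cP|+\rho|\cP|+O\bigl((qK)^3\,\#\{v\in\cV\text{ good}\}\bigr).
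\]
\end{lemma}

\begin{proof}
For $v\in\cV$ and $t\in[K_0]$, the sets $\cP$ and $\cP+tv$ differ in at most $2|\partial\cP|$ points. Averaging over $v$ and $t$, we bound the left side by
\[
 2|\partial\cP|+\sum_{p\in\cP}\E_{v\in\cV}\bigl|\E_{t\in[K_0]}\Psi(p+tv)\bigr|
 \le2|\partial\cP|+\rho|\cP|+\frac{|\cP|}{|\cV|}\#\{v\text{ good}\}.
\]
Now cover $\cP$ by $O(K^3)$ translates of $(2K)^{-1}\Omega$. Two points in the same translate and the same coset of $q\mathcal L$ differ by an element of $\cV$. Hence $|\cP|\ll(qK)^3|\cV|$.
\end{proof}

In the next two sections we have $H\le X^{1-\eps}$, and we put
\begin{equation}\label{eq:SK}
 S=\lfloor(X/H)^{1/2}\rfloor,\qquad K=X^{\eps/10}.
\end{equation}
Then $S\ge K$ and $X/S^2\asymp H$.

\section{An efficient Type I/II inverse theorem}

In this section we assume that
\begin{equation}\label{eq:hyp12}
 H\le X^{1/2},\qquad SX^\eps\le N\le HX^{-\eps},\qquad NL^2\le H^2S^{-1}X^{-\eps}.
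\end{equation}
Set
\[
 V=\frac HN,\qquad B=\frac N{SK},\qquad E=\frac VK,\qquad \mathcal Y=\{N(1+i/S):0\le i<S\}.
\]
Both $B$ and $E$ exceed $K$, and $SBE=H/K^2$. For $y\in\mathcal Y$ let
\[
 \Omega_y=\{(b,a,a')\in\R^3:\ |b|\le N/S,\ |a+bX/y^2|\le V,\ |a'+bX/y^2|\le V\}.
\]
A \emph{point over $y$} is a triple $(n,m,m')\in\Z^3$ with $y<n\le y+N/S$ and $nm,nm'\in I$. A \emph{direction over $y$} is a triple $(b,a,a')\in\Z^3\cap K^{-1}\Omega_y$.

By Taylor's theorem, a point over $y$ has
\[
 m,\,m'=X/y-(n-y)X/y^2+O(V).
\]
So all such points lie in a translate of $O(1)\cdot\Omega_y$. Given a point and a direction over $y$, write
\[
 h(t)=(n+tb)(m+ta)-X=h_0+h_1t+abt^2,\qquad h_1=an+bm,
\]
and define $h'(t)$ and $h'_1$ in the same way from $m'$ and $a'$. The definitions give
\begin{equation}\label{eq:sizes}
 h_0\ll H,\qquad h_1\ll H/K,\qquad a\ll SE,\qquad ab\ll H/K^2,
\end{equation}
and likewise for the primed quantities. With $r=a'-a$, we have $|r|\le2E$ and
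\begin{equation}\label{eq:finer}
 ab,\,a'b=-\frac{b^2X}{y^2}+O\Bigl(\frac H{K^2S}\Bigr),\qquad
 h_1'-h_1=rn+b(m'-m)=ry+O\Bigl(\frac H{KS}\Bigr).
\end{equation}

\begin{lemma}[Concatenation along pairs of parabolas]\label{lem:scalar12}
Let $\phi,\phi'$ be real polynomials of degree at most $d$, and let $W\ge2$ satisfy $W^C\le K$. Let $\cG$ be a set of at least $SBE^2/W$ quadruples $(y,b,a,a')$, where $y\in\mathcal Y$ and $(b,a,a')$ is a direction over $y$. Suppose that for each of them there is a point over $y$ such that $\phi(h(t))+\phi'(h'(t))$ is $(W,K)$-flat. Then $q\phi$ is $(W^C,H)$-flat for some integer $1\le q\le W^C$.
\end{lemma}

\begin{proof}
Each pair $(y,b)$ allows $O(E)$ values of $a$ and $O(E)$ values of $r$. After discarding at most half of $\cG$, we may thus assume that $|b|\gg B/W$ and $|r|\gg E/W$ throughout $\cG$. We record two consequences.

First, $(b,a)$ determines $X/y^2$ to within $O(WE/B)$, while the numbers $X/y^2$ are spaced $\gg X/(N^2S)\asymp E/B$ apart. Hence
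\begin{equation}\label{eq:dense}
 \cG\text{ gives }\gg SBE^2/W^2\text{ distinct triples }(b,a,r),
\end{equation}
and these lie in a box with sides $O(B)$, $O(SE)$ and $O(E)$. Second, some pair $(b,r)$ occurs in $\cG$ with $\gg S/W$ values of $y$.

Let $\alpha_j,\alpha_j'$ be the coefficients of $\phi,\phi'$. We are free to change them by integers. We may also, a bounded number of times, multiply both polynomials by a common positive integer of size $W^{O(1)}$. We show by downward induction on $j\ge1$ that these operations achieve
\begin{equation}\label{eq:goal12}
 |\alpha_j|,\ |\alpha'_j|\le W^{O(1)}H^{-j}.
\end{equation}

Suppose this holds in all degrees $i>j$. The coefficient of $t^e$ in $h(t)^i$ is an integer of size $O(H^iK^{-e})$, by \eqref{eq:sizes}. So the terms of degree $i>j$ contribute a $(W^{O(1)},K)$-flat polynomial. The terms of degree $i<j$ have degree at most $2j-2$ in $t$. Put $\delta=K^{1-2j}$. The coefficients of $t^{2j}$ and $t^{2j-1}$ now give
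\begin{align}
 \bigl\|\alpha_j(ab)^j+\alpha_j'((a+r)b)^j\bigr\|&\le W^{O(1)}K^{-2j},\label{eq:top}\\
 \bigl\|j\alpha_j(ab)^{j-1}h_1+j\alpha_j'(a'b)^{j-1}h_1'\bigr\|&\le W^{O(1)}\delta.\label{eq:second}
\end{align}

\emph{The top coefficient.} By \eqref{eq:dense}, Lemma \ref{lem:vin} applies to \eqref{eq:top}. The monomials $a^jb^j$ and $a^{j-1}rb^j$ have coefficients $\alpha_j+\alpha'_j$ and $j\alpha'_j$. Since $SBE=H/K^2$, after the permitted operations we have
\begin{equation}\label{eq:weak}
 |\alpha_j+\alpha_j'|\le W^{O(1)}H^{-j},\qquad|\alpha_j'|\le W^{O(1)}SH^{-j}.
\end{equation}

\emph{The second coefficient.} We have $(ab)^{j-1}h_1\ll H^j\delta$. By the first bound in \eqref{eq:weak}, we may replace $\alpha_j$ by $-\alpha_j'$ in \eqref{eq:second}. By \eqref{eq:sizes} and \eqref{eq:finer},
\[
 (a'b)^{j-1}h_1'-(ab)^{j-1}h_1=(-b^2X/y^2)^{j-1}ry+O(H^j\delta/S).
\]
The second bound in \eqref{eq:weak} makes this error harmless. We obtain
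\[
 \bigl\|\Theta\cdot(y/N)^{3-2j}\bigr\|\le W^{O(1)}\delta,\qquad \Theta=j\alpha_j'(b^2X/N^2)^{j-1}rN.
\]
Fix a pair $(b,r)$ that occurs with $\gg S/W$ values of $y$. Then
\[
 W^{-O(1)}|\alpha_j'|H^j\delta\le|\Theta|\le W^{O(1)}S\delta.
\]
As $3-2j\ne0$, the numbers $(y/N)^{3-2j}$ are bounded and $\gg1/S$ apart. Lemma \ref{lem:slow}, applied to the linear polynomial with slope $\Theta$, gives $|\Theta|\le W^{O(1)}\delta$. Hence $|\alpha_j'|\le W^{O(1)}H^{-j}$, and \eqref{eq:goal12} follows from \eqref{eq:weak}.
\end{proof}

\begin{proposition}[Type I/II]\label{prop:12}
Assume \eqref{eq:hyp12}. If $\alpha,\beta$ are $1$-bounded and supported on $(N,2N]$ and $[1,L]$, then $f=\alpha*\beta*1$ has the descent property.
\end{proposition}

\begin{proof}
Let $\Phi(n)=F(g(n)\Gamma)$ be reduced and satisfy \eqref{eq:corr}. Let $P$ be a progression attaining the maximal sum, and let $q$ be its modulus. Since $|f|\le d_3$, Cauchy--Schwarz and \eqref{eq:shiu} give $|P|\ge HR^{-O(1)}$. Thus $q\le R^{O(1)}$.

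\emph{Removing the coefficients.} Cauchy--Schwarz gives
\[
 \sum_{N<n\le2N}\Bigl|\sum_{l\le L}\beta(l)\sum_{l\mid m,\ nm\in P}\Phi(nm)\Bigr|^2\gg NV^2R^{-2}.
\]
A \emph{cell} is a triple $(l,l',y)$ with $l,l'\le L$ and $y\in\mathcal Y$. To it we attach the lattice $\mathcal L=\Z\times l\Z\times l'\Z$, and the set $\cP$ of those points over $y$ that lie in $\mathcal L$ and have $nm,nm'\in P$. With $\Psi(n,m,m')=\Phi(nm)\overline{\Phi(nm')}$, we get
\begin{equation}\label{eq:cells}
 \sum_{\text{cells}}\Bigl|\sum_{p\in\cP}\Psi(p)\Bigr|\gg NV^2R^{-2}.
\end{equation}

\emph{Finding directions.} Apply Lemma \ref{lem:lines} in each cell, with $\Omega=\Omega_y$, $\rho=R^{-5}$ and $K_0=\rho K$. By \eqref{eq:shiu}, the sets $\cP$ have total size $O(NV^2\log^2X)$.

Moving a point by $tv$, with $v\in\cV$ and $t\le K_0$, preserves $nm$ and $nm'$ modulo $q$. It changes them by $O(\rho H)$, by \eqref{eq:sizes}. So for a point of $\partial\cP$, either $n$ is within $\rho N/S$ of an end of $(y,y+N/S]$, or one of $nm,nm'$ is within $O(\rho H)$ of an end of $P$. Fixing $n$ and using \eqref{eq:shiu}, we see that the sets $\partial\cP$ have total size $O(\rho NV^2\log^2X)$.

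Both error terms of Lemma \ref{lem:lines} are therefore negligible in \eqref{eq:cells}. The number of pairs consisting of a cell and a good direction is at least
\[
 NV^2K^{-3}R^{-O(1)}=SBE^2R^{-O(1)}.
\]

The number of such pairs with $b=0$ is at most
\[
 S\Bigl(\sum_{l\le L}(1+2E/l)\Bigr)^2\ll SBE^2\Bigl(\frac{NL^2SK^3}{H^2}+\frac{\log^2X}B\Bigr).
\]
This is negligible by \eqref{eq:hyp12}. For $b\ne0$ we have $|b|X/y^2\ge V/4>E$, because $N\le H\le X/H$. So $a$ and $a'$ are nonzero, and a quadruple $(y,b,a,a')$ arises from at most $d_2(|a|)d_2(|a'|)$ cells. By \eqref{eq:shiu}, the squares of these multiplicities have sum $O(SBE^2\log^6X)$. By Cauchy--Schwarz, the good directions give at least $SBE^2R^{-O(1)}$ distinct quadruples. For each of them there is a point over $y$ with
\[
 \bigl|\E_{t\in[K_0]}\Phi(X+h(t))\overline{\Phi(X+h'(t))}\bigr|\ge R^{-5}.
\]

\emph{Horizontal characters.} The sequence $(g(X+h(t)),g(X+h'(t)))$ is polynomial in $G\times G$ for the filtration $(G_{\lceil i/2\rceil}\times G_{\lceil i/2\rceil})_i$, which has degree at most $2d$; compare the proof of \cite[Proposition 4.5]{T}. The function $F\otimes\overline F$ is a vertical nilcharacter of frequency $(\xi,-\xi)$. Its Lipschitz norm, the size of its frequency, and the complexity of the product nilmanifold are all $R^{D^{O(1)}}$.

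Lemma \ref{lem:leng} thus assigns to each quadruple a list of horizontal characters $(\eta_i,\eta_i')$ of $G\times G$. There are only $R^{D^{O(1)}}$ possible lists. Hence, for some $W=R^{D^{O(1)}}$, a single list serves at least $SBE^2/W$ quadruples, and for these the polynomials
\[
 \eta_i(g(X+h(t)))+\eta_i'(g(X+h'(t)))
\]
are $(W,K)$-flat. Lemma \ref{lem:scalar12} gives integers $1\le q_i\le W^{O(1)}$ such that $q_i\eta_i(g(X+\cdot))$ is $(W^{O(1)},H)$-flat.

If $x\in\bigcap_i\ker\eta_i$, then $(x,1)$ lies in the kernel of every $(\eta_i,\eta'_i)$. So the commutator conclusion of Lemma \ref{lem:leng} for $G\times G$ implies \eqref{eq:bracket} for the characters $q_i\eta_i$ of $G$. Lemma \ref{lem:criterion} completes the proof.
\end{proof}

\section{An efficient Type \texorpdfstring{$I_3$}{I3} inverse theorem}

In this section we assume that
\begin{equation}\label{eq:hyp3}
 X^{1/2+\eps}\le H\le X^{1-\eps},\qquad N_1N_2N_3=X,\qquad N_1,N_2,N_3\ge SX^\eps.
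\end{equation}
Put $A_i=N_i/(SK)$ and $A=A_1A_2A_3$. Then
\begin{equation}\label{eq:sizes3}
 A_i\ge K,\qquad N_i\ll HX^{-2\eps},\qquad SA\asymp H/K^3,\qquad S^2\le SA/K.
\end{equation}
A \emph{cell} is now a triple $\mathbf y$ with $y_i\in\{N_i(1+j/S):0\le j<S\}$ for $i=1,2$, and $y_3=X/(y_1y_2)$. Let
\[
 \Omega_{\mathbf y}=\Bigl\{\mathbf a\in\R^3:\ |a_i|\le N_i/S\ \ (i=1,2,3),\ \ \Bigl|\sum_ia_i/y_i\Bigr|\le S^{-2}\Bigr\}.
\]
A \emph{point over $\mathbf y$} is an $\mathbf n\in\Z^3$ with $n_1n_2n_3\in I$ and $y_i<n_i\le y_i+N_i/S$ for $i=1,2$. It has $n_i/y_i=1+O(1/S)$ for all $i$, and $\prod_in_i/y_i=1+O(S^{-2})$. So it lies in $\mathbf y+O(1)\cdot\Omega_{\mathbf y}$.

A \emph{direction over $\mathbf y$} is an $\mathbf a\in\Z^3\cap K^{-1}\Omega_{\mathbf y}$. We normalise it by setting
\[
 \tau_i=SKa_i/y_i,\qquad\sigma_2=\tau_1\tau_2+\tau_1\tau_3+\tau_2\tau_3,\qquad\sigma_3=\tau_1\tau_2\tau_3.
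\]
Then $\tau_i\ll1$ and $|\tau_1+\tau_2+\tau_3|\le1/S$. Note that $\sigma_3=a_1a_2a_3/A$ does not depend on the cell. For a point and a direction over $\mathbf y$, put $h(t)=\prod_i(n_i+ta_i)-X$. In the variable $u=t/(SK)$ we have
\begin{equation}\label{eq:cubic}
 h/X=\sigma_3u^3+\bigl(\sigma_2+O(S^{-1})\bigr)u^2+O(S^{-1})\,u+O(S^{-2}).
\end{equation}

\begin{lemma}[Concatenation along cubics]\label{lem:scalar3}
Let $\phi$ be a real polynomial of degree at most $d$, and let $W\ge\log X$ satisfy $W^C\le K$. Let $\cG$ be a set of at least $SA/W$ pairs $(\mathbf y,\mathbf a)$, where $\mathbf a$ is a direction over the cell $\mathbf y$. Suppose that for each of them there is a point over $\mathbf y$ such that $\phi(h(t))$ is $(W,K)$-flat. Then $q\phi$ is $(W^C,H)$-flat for some integer $1\le q\le W^C$.
\end{lemma}

\begin{proof}
\emph{The cells of a direction.} Fix $\mathbf a\ne0$, and put $\lambda=\max_i|a_i|/A_i\asymp\max_i|\tau_i|$. We claim that $\mathbf a$ is a direction over $O(S/\lambda)$ cells. This is trivial if $\lambda\ll1/S$. Otherwise, the bound $|\sum\tau_i|\le1/S$ forces $|\tau_3-\tau_i|\gg\lambda$ for $i=1$ or $i=2$. We then say that the cell has type $i$.

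With $y_2$ fixed, the derivative of $\sum\tau_i$ with respect to $\log y_1$ is $\tau_3-\tau_1$. So the values of $\log y_1$ giving cells of type $1$ lie in $O(1)$ intervals of length $O(1/(\lambda S))$. Hence each $y_2$ allows $O(1/\lambda)$ cells of type $1$. Likewise each $y_1$ allows $O(1/\lambda)$ cells of type $2$. This proves the claim.

For fixed $a_1$, the sum of $1/\lambda$ over $(a_2,a_3)\ne0$ is $O(A_2A_3\log X)$. So the number of pairs $(\mathbf y,\mathbf a)$ with $|a_1|\le A_1W^{-3}$ is
\[
 \ll SAW^{-3}\log X+SA_1\log X+S^2,
\]
which is negligible by \eqref{eq:sizes3}. The same holds for $a_2$ and $a_3$. It follows that there is a set $\mathcal A$ of at least $AW^{-O(1)}$ directions, each satisfying $|a_i|\ge A_iW^{-3}$ for all $i$, and each occurring in $\cG$ with at least $SW^{-O(1)}$ cells.

Fix $\mathbf a\in\mathcal A$. By the count of cells of each type, its cells in $\cG$ give at least $SW^{-O(1)}$ values of $y_1$ or of $y_2$. By symmetry suppose the former. The corresponding values of $\tau_1$ are $W^{-O(1)}/S$ apart, and $W^{-O(1)}\le|\tau_1|\ll1$. Also
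\[
 \sigma_2=\sigma_3/\tau_1-\tau_1^2+O(1/S).
\]
The function $\sigma_3/\tau-\tau^2$ has derivative $-(\sigma_3+2\tau^3)/\tau^2$. We delete a neighbourhood of its critical point, of length $W^{-O(1)}$, that contains at most half of our values of $\tau_1$. On what remains, the derivative has modulus at least $W^{-O(1)}$. We conclude that
\begin{equation}\label{eq:spread}
 \text{for each }\mathbf a\in\mathcal A,\ \ \sigma_2\text{ takes at least }SW^{-O(1)}\text{ values that are }1/S\text{ apart.}
\end{equation}

\emph{Recovering the coefficients.} Let $\alpha_j$ be the coefficients of $\phi$. We allow the same operations as in the proof of Lemma \ref{lem:scalar12}. This time we use downward induction on the power $e$ of $t$, and prove that
\begin{equation}\label{eq:He}
 |\alpha_j|X^j\le W^{O(1)}S^{\max(e,2j)}\qquad\text{for all }j\ge e/3.
\end{equation}
This is vacuous for $e=3d+1$. For $e=2$ it is the assertion of the lemma, since $X/S^2\asymp H$.

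Let $e\ge2$, and suppose that \eqref{eq:He} holds for $e+1$. By \eqref{eq:cubic}, the coefficient of $u^e$ in $(h/X)^j$ is $O(S^{e-2j})$ if $2j>e$. It is
\[
 \binom j{e-2j}\sigma_3^{e-2j}\sigma_2^{3j-e}+O(1/S)\qquad\text{if }2j\le e<3j.
\]
By the induction hypothesis, all these $O$-terms contribute at most $W^{O(1)}K^{-e}$ to the coefficient of $t^e$ in $\phi(h(t))$. Flatness therefore gives
\[
 \Bigl\|c_0+\sum_{e/3<j\le e/2}c_j\sigma_2^{3j-e}\Bigr\|\le W^{O(1)}K^{-e},\qquad
 c_j=\binom j{e-2j}\frac{\alpha_jX^j\sigma_3^{e-2j}}{(SK)^e}.
\]
Here $c_0=\alpha_{e/3}(a_1a_2a_3)^{e/3}$ if $3\mid e$, and $c_0=0$ otherwise. All the coefficients depend on $\mathbf a$ alone, and $|c_j|\le W^{O(1)}SK^{-e}$ for $j>e/3$.

By \eqref{eq:spread} and Lemma \ref{lem:slow}, for each $\mathbf a\in\mathcal A$ the quantities $|c_j|$ and $\|c_0\|$ are at most $W^{O(1)}K^{-e}$. Since $|\sigma_3|\ge W^{-9}$, this proves \eqref{eq:He} for $e/3<j\le e/2$. For $j>e/2$ there is nothing new to prove. For $j=e/3$ we apply Lemma \ref{lem:vin} to $c_0$ on $\mathcal A$. This gives $q\le W^{O(1)}$ with
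\[
 \|q\alpha_j\|\le W^{O(1)}K^{-e}A^{-j}=W^{O(1)}S^eX^{-j},
\]
which completes the induction.
\end{proof}

\begin{proposition}[Type $I_3$]\label{prop:3}
Assume \eqref{eq:hyp3}. Then $\1_{(N_1,2N_1]}*\1_{(N_2,2N_2]}*1$ has the descent property.
\end{proposition}

\begin{proof}
Choose $\Phi$, $P$ and $q\le R^{O(1)}$ as in the proof of Proposition \ref{prop:12}. For each cell, let $\cP$ be the set of points over it with $n_1n_2n_3\in P$. Apply Lemma \ref{lem:lines} with $\mathcal L=\Z^3$, $\Omega=\Omega_{\mathbf y}$, $\Psi(\mathbf n)=\Phi(n_1n_2n_3)$, $\rho=R^{-5}$ and $K_0=\rho K$.

By \eqref{eq:cubic}, $h(t)-h(0)\ll\rho H$ for $t\le K_0$. So for a point of $\partial\cP$, either $n_1n_2n_3$ is within $O(\rho H)$ of an end of $P$, or one of $n_1,n_2$ is within $\rho N_i/S$ of an end of its interval. We count points by fixing $n_1$ or $n_2$ and applying \eqref{eq:shiu} to the product of the other two variables. This is allowed because $H/N_i\ge X^\eps$. We find that the sets $\cP$ have total size $O(H\log X)$, and the sets $\partial\cP$ have total size $O(\rho H\log X)$.

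Hence there are at least $HK^{-3}R^{-O(1)}\ge SAR^{-O(1)}$ pairs consisting of a cell and a good direction. For each of them, $|\E_{t\in[K_0]}\Phi(X+h(t))|\ge R^{-5}$ at some point over the cell.

The sequence $g(X+h(t))$ is polynomial for the filtration $(G_{\lceil i/3\rceil})_i$, so Lemma \ref{lem:leng} applies. As before, one list of characters $\eta_i$ serves at least $SA/W$ pairs, where $W=R^{D^{O(1)}}$. Apply Lemma \ref{lem:scalar3} to each polynomial $\eta_i(g(X+\cdot))$, and then Lemma \ref{lem:criterion}.
\end{proof}

\section{Model functions and major arcs}

Let $f$ be as in Theorem \ref{thm:sieve}. Then $\kappa_q\ll q^{-1}d_2(q)\log^2X$. From the formula $c_q(n)=\sum_{u\mid(q,n)}u\mu(q/u)$ we get
\begin{equation}\label{eq:modelI}
 f^\sharp=\lambda^\sharp*1,\qquad\operatorname{supp}\lambda^\sharp\subset[1,w],\qquad\lambda^\sharp(u)\ll d_2(u)\log^4X.
\end{equation}
The next estimate is the classical one of \cite{HHR,IL} with a congruence condition added. We include the proof.

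\begin{lemma}[Major arcs]\label{lem:major}
Under the hypotheses of Theorem \ref{thm:sieve}, we have $|\sum_I(f-f^\sharp)|^*\ll Hw^{-1/3}$.
\end{lemma}

\begin{proof}
For a progression of modulus greater than $w$, use Cauchy--Schwarz, \eqref{eq:modelI} and \eqref{eq:shiu}. So let the modulus be $r\le w$, and put $\eta=\eps/10$.

At a cost of $O(HX^{-\eta/2})$, we replace the cutoff to a subinterval of $I$ by a smooth function $\chi$. We take $\chi$ supported in $[X-H,X+2H]$, with $\chi^{(j)}\ll_j(HX^{-\eta})^{-j}$. We detect the congruence by additive characters. It then suffices to show, for each integer $a$, that
\begin{equation}\label{eq:majorgoal}
 \sum_z(f-f^\sharp)(z)\chi(z)\e(az/r)\ll HX^{-\eta}.
\end{equation}
Let $q$ be the reduced denominator of $a/r$. By Poisson summation, $f^\sharp$ contributes $\kappa_q\widehat\chi(0)+O(1)$. Also by Poisson summation, $f$ contributes
\[
 \sum_{n,l}\frac{\alpha(n)\beta(l)}{nl}\sum_{h\equiv-anl\ (r)}\widehat\chi\Bigl(\frac h{rnl}\Bigr).
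\]
The terms with $h=0$ add up to $\kappa_q\widehat\chi(0)$.

For the other terms, restrict to $n\in(N,2N]$ and $l\in(L,2L]$. We may discard those with $|h|>H_0=NLX^{2\eta}/H$. We open the Fourier transform and split $n$ into classes modulo $r$. The contribution is then $O(rH\Sigma/(NL))$, where
\[
 \Sigma=\sum_{N<n\le2N}\Bigl|\sum_{L<l\le2L}\ \sum_{0<|h|\le H_0}\gamma_{l,h}\,\e\Bigl(\frac{hy}{rnl}\Bigr)\Bigr|
\]
for some $y\asymp X$ and some $|\gamma_{l,h}|\le1$.

Apply Cauchy--Schwarz and expand the square. The sum over $n$ becomes $\sum_n\e(ZN/n)$, where $|Z|\asymp X|j|/(rNL^2)$ and $j=hl'-h'l$. We have $j\ll H_0L$, and each value of $j$ occurs $O(H_0LX^{o(1)})$ times. For $j\ne0$, the exponent pair $(\frac12,\frac12)$ \cite[Chapter 3]{GK} bounds the sum over $n$ by
\[
 O\bigl(|Z|^{1/2}+N/|Z|\bigr)\ll(X/H)^{1/2}X^\eta+rN/|j|,
\]
where we used $NL^2\le X$. Therefore
\[
 \frac{\Sigma^2}{(NL)^2}\ll X^{o(1)}\Bigl(\frac{H_0}L+\frac{H_0^2(X/H)^{1/2}X^\eta}N\Bigr)
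 \ll X^{5\eta+o(1)}\Bigl(\frac NH+\frac{NL^2X^{1/2}}{H^{5/2}}\Bigr).
\]
By \eqref{eq:ranges} this is $O(X^{-5\eta+o(1)})$, and \eqref{eq:majorgoal} follows.
\end{proof}

For $d_3$ we quote \cite[Theorem 3.1(ii)]{MSTT}. There is $c_1=c_1(\eps)>0$ such that
\begin{equation}\label{eq:d3major}
 \Bigl|\sum_{n\in I}(d_3-d_3^\sharp)(n)\Bigr|^*\ll HX^{-c_1}\qquad(X^{1/2+\eps}\le H\le X^{1-\eps}).
\end{equation}

\section{Step descent and proofs of the main results}

\begin{proposition}[Step descent]\label{prop:descent}
Let $H\ge X^{1/3}$. Suppose that $f$ has the descent property and that $\E_I|f|\le(\log X)^{O(1)}$. If $R^{D^C}\le X$ and some $(D,R)$-nilsequence of degree $d$ satisfies \eqref{eq:corr}, then $|\sum_If|^*\ge HR^{-D^C}$.
\end{proposition}

\begin{proof}
Divide $f$ by a power of $\log X$, so that $\E_I|f|\le1$. Suppose the nilsequence has step $s\ge1$. Lemma \ref{lem:reductions}(i) replaces it by one that has lower step or is reduced. In the second case, the descent property and Lemma \ref{lem:reductions}(ii) lower the step. Each of these operations keeps $D$ and raises $R$ to a power $D^{O(1)}$. After at most $d$ rounds the step is zero, and the nilsequence is a constant of modulus at most one.
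\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sieve}]
Split the support of $\alpha$ into ranges $(N,2N]$ with $N\le N_0$. If $N\ge SX^{\eps/2}$, then Proposition \ref{prop:12} applies with $\eps/2$ in place of $\eps$. Otherwise \eqref{eq:ranges} gives
\[
 (NL_0)^2\le SX^{\eps/2}N_0L_0^2\le H^2X^{-\eps/2},
\]
so Lemma \ref{lem:known}(i) applies with $\eps/5$ in place of $\eps$. By \eqref{eq:modelI}, that lemma also applies to $f^\sharp$. Hence $f-f^\sharp$ has the descent property in degree $k-1$. By \eqref{eq:shiu}, $\E_I|f-f^\sharp|^{2^k}\le(\log X)^{O(1)}$.

Suppose that $\|f-f^\sharp\|_{U^k(I)}\ge\exp(-(\log X)^c)$. Lemma \ref{lem:inverse} gives a correlation \eqref{eq:corr} for $f-f^\sharp$, in which $D$ and $\log R$ are at most $(\log X)^{O(c)}$. Proposition \ref{prop:descent} then gives
\[
 \Bigl|\sum_I(f-f^\sharp)\Bigr|^*\ge H\exp\bigl(-(\log X)^{O(c)}\bigr).
\]
For small $c$ and large $X$ this contradicts Lemma \ref{lem:major}.
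\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:d3}]
On $I$, write $d_3$ as a sum of $O(\log^2X)$ functions $\1_{(N_1,2N_1]}*\1_{(N_2,2N_2]}*1$, and put $N_3=X/(N_1N_2)$. If every $N_i\ge SX^\eps$, then Proposition \ref{prop:3} applies. Otherwise one of the three variables is at most $A=2SX^\eps$. Since
\[
 X^{1/3}A^{2/3}\ll X^{1/2+\eps/3},
\]
Lemma \ref{lem:known}(ii) applies with $\eps/2$ in place of $\eps$. By \eqref{eq:d3model}, $d_3^\sharp$ is a sum of three functions covered by Lemma \ref{lem:known}(i). Thus $d_3-d_3^\sharp$ has the descent property.

The Gowers norm bound follows as in the previous proof, with \eqref{eq:d3major} in place of Lemma \ref{lem:major}. For the second assertion, apply Proposition \ref{prop:descent} with $R=X^{c'}$, where $c'D^C<\min(c_1,1)$.
\end{proof}

For the last theorem, let $P(w)=\prod_{p\le w}p$, with $w$ as in \eqref{eq:model}. Let
\[
 \Lambda_w(n)=\frac{P(w)}{\varphi(P(w))}\1_{(n,P(w))=1}
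\]
be the Cram\'er model, and let $\mathbf P_2$ be the set of integers with at most two prime factors. We will sieve one form at a time, treating the other forms as a weight $\cD$. This is close in spirit to the transference principle of \cite{BST}, but our strong savings make a pseudorandom majorant unnecessary.

\begin{proposition}[Sieving a dual function]\label{prop:dual}
Fix $1/3<\theta<1/2$, $k\ge2$, $A\ge1$ and $\eps>0$, and put $\vartheta=(7\theta-1)/4$. Let $X^\theta(\log X)^{-2}\le H\le X^\theta$. Suppose that $\cD\colon I\to[0,\log^AX]$ satisfies
\begin{equation}\label{eq:dual}
 \Bigl|\sum_I\cD f\Bigr|\le H(\log X)^A\|f\|_{U^k(I)}\qquad\text{for all }f\colon I\to\C.
\end{equation}
Put $Y=\sum_I\Lambda_w\cD$. Then, for some $c>0$,
\[
 \sum_{p\in I}\cD(p)\le\frac{2/\vartheta+\eps}{\log X}\,Y+O\bigl(He^{-(\log X)^c}\bigr).
\]
If $\theta=23/50$, then also
\[
 \sum_{n\in I\cap\mathbf P_2}\cD(n)\ge\frac Y{24\log X}-O\bigl(He^{-(\log X)^c}\bigr).
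\]
\end{proposition}

\begin{proof}
Call a quantity negligible if it is $O(H\exp(-(\log X)^c))$ for some $c>0$. Let $\eta>0$ be small, and set
\[
 N_0=X^{\theta-3\eta},\qquad L_0=X^{(3\theta-1)/4},\qquad D_0=N_0L_0=X^{\vartheta-3\eta}.
\]
Write $a_n=\Lambda_w(n)\cD(n)$ and $r(u)=\sum_{u\mid n}a_n-Y/u$.

\emph{The remainder.} Let $\alpha,\beta$ be $1$-bounded and supported on integers coprime to $P(w)$. We claim that
\begin{equation}\label{eq:remainder}
 \sum_{m\le N_0}\sum_{l\le L_0}\alpha(m)\beta(l)r(ml)
 =\sum_{n\in I}\cD(n)\Lambda_w(n)\sum_{m,l}\alpha(m)\beta(l)\Bigl(\1_{ml\mid n}-\frac1{ml}\Bigr)
\end{equation}
is negligible.

The fundamental lemma \cite[Lemma 6.3]{IK} gives a $1$-bounded sequence $\lambda$, supported on divisors of $P(w)$ up to $X^\eta$, such that $\lambda*1$ differs from $\1_{(n,P(w))=1}$ by $O(H\exp(-\sqrt{\log X}))$ in $\ell^1(I)$. Both functions are at most $d_2$ in modulus. By Cauchy--Schwarz and \eqref{eq:shiu}, we may substitute one for the other in \eqref{eq:remainder}.

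Up to the factor $P(w)/\varphi(P(w))$, we are left with $\sum_I\cD\cdot(f_1-\sigma f_2)$, where
\[
 f_1=(\lambda*\alpha)*\beta*1,\qquad f_2=\lambda*1,\qquad\sigma=\sum_{m,l}\frac{\alpha(m)\beta(l)}{ml}.
\]
Every $q\le w$ is coprime to $ml$, so $f_1^\sharp=\sigma f_2^\sharp$. The sequence $\lambda*\alpha$ is $1$-bounded and supported on $[1,N_0X^\eta]$. So Theorem \ref{thm:sieve} applies to both $f_1$ and $f_2$, with $\eta$ in place of $\eps$. The claim now follows from \eqref{eq:dual}.

We note also that only $O(H/w)$ integers of $I$ are divisible by the square of a prime in $(w,N_0]$. By \eqref{eq:shiu} again, it follows that \eqref{eq:remainder} stays negligible if we impose $(m,l)=1$.

\emph{The linear sieve.} We use Iwaniec's theorem \cite[Theorem 1]{Iw} for the primes greater than $w$. It says the following. Let $N_1,L_1>1$ with $N_1L_1$ large in terms of $\eta$, and let $z=(N_1L_1)^{1/s}$ with $s\ge2$. Then the sum of $a_n$ over $n$ free of prime factors in $(w,z)$ lies between
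\[
 (\mathsf f(s)-O(\eta))\,Y\!\prod_{w<p<z}\Bigl(1-\frac1p\Bigr)\qquad\text{and}\qquad(\mathsf F(s)+O(\eta))\,Y\!\prod_{w<p<z}\Bigl(1-\frac1p\Bigr),
\]
up to $O_\eta(1)$ sums $\sum_{m\le N_1}\sum_{l\le L_1}\alpha(m)\beta(l)r(ml)$. Their coefficients are $1$-bounded, are supported on products of primes in $(w,z)$, and do not depend on the sequence being sifted. Here $\mathsf F(3)=\frac23e^\gamma$ and $\mathsf f(4)=\frac12e^\gamma\log3$, with $\gamma$ Euler's constant.

Let $\mathcal S_u(z)$ be the sum of $\cD(n)$ over the multiples $n\in I$ of $u$ that have no prime factor below $z$. By Mertens' theorem, up to negligible errors,
\begin{equation}\label{eq:sievebounds}
 \mathcal S_1(D_0^{1/3})\le\frac{2+O(\eta)}{\log D_0}\,Y,\qquad
 \mathcal S_1(D_0^{1/4})\ge\frac{2\log3-O(\eta)}{\log D_0}\,Y.
\end{equation}
The first of these proves the upper bound for primes.

\emph{Richert's weights.} Now let $\theta=23/50$, so that $\vartheta=111/200$. Put $z=D_0^{1/4}$, $y=X^{\theta-4\eta}$ and $\kappa=3-\log(2X)/\log y$. Suppose that $n\in I$ has at least three prime factors and no repeated prime factor below $y$. Then
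\[
 \sum_{p\mid n,\ p<y}\Bigl(1-\frac{\log p}{\log y}\Bigr)\ge3-\frac{\log n}{\log y}\ge\kappa.
\]
As in \cite{Ri}, it follows that, up to a negligible error,
\begin{equation}\label{eq:richert}
 \kappa\sum_{n\in I\cap\mathbf P_2}\cD(n)\ge\kappa\,\mathcal S_1(z)-\sum_{z\le p<y}\Bigl(1-\frac{\log p}{\log y}\Bigr)\mathcal S_p(z).
\end{equation}

Consider $p\in[M,2M)$, where $z\le M<y$. We have $\mathcal S_p(z)\le\mathcal S_p((D_0/2M)^{1/3})$. Apply the upper bound sieve to $a_n\1_{p\mid n}$, with $Y/p$ in place of $Y$, and with $N_1=N_0/(2M)$, $L_1=L_0$ and $s=3$. The main term is $(2+O(\eta))Y/(p\log(D_0/p))$. After we sum over $p$ and merge $p$ with $m$, the remainders take the form \eqref{eq:remainder}, so they are negligible.

By \eqref{eq:sievebounds} and Mertens' theorem, the right side of \eqref{eq:richert} is thus at least
\[
 \frac{2Y}{\vartheta\log X}\Bigl(\frac{19}{23}\log3-J-O(\eta)\Bigr),
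\]
up to a negligible error, where
\[
 J=\int_{\vartheta/4}^{\theta}\frac{\vartheta(1-x/\theta)}{x(\vartheta-x)}\,\mathrm dx
 =\log\frac{276}{19}-\frac{111}{92}\log\frac{333}{76}<0.894.
\]
Since $\frac{19}{23}\log3>0.907$, $\kappa<1$ and $2\cdot0.013/\vartheta>1/24$, the lower bound follows on taking $\eta$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:P2}]
In part (i) put $\theta=23/50$. The product $\mathfrak S$ is unchanged by translating $\mathbf n$. We can fill, or cover, the cube $[H]^r$ by cubes of side $\lfloor X^\theta/\log X\rfloor$ with an error $o(H^r)$ in volume. So we may assume that $H$ has this value and that all $\psi_i\asymp X$ on $[H]^r$.

We prove (i). For $0\le j\le t$ let
\[
 T_j=\sum_{\mathbf n\in[H]^r}\ \prod_{i\le j}\Lambda_w(\psi_i(\mathbf n))\prod_{i>j}\1_{\mathbf P_2}(\psi_i(\mathbf n)).
\]
Fix $j\ge1$, and define
\[
 \cD(z)=H^{1-r}\sum_{\substack{\mathbf n\in[H]^r\\ \psi_j(\mathbf n)=z}}\ \prod_{i<j}\Lambda_w(\psi_i(\mathbf n))\prod_{i>j}\1_{\mathbf P_2}(\psi_i(\mathbf n)).
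\]
Then $0\le\cD\ll\log^tX$, and $\cD$ is supported in an interval of length $\asymp H$ whose endpoints are $\asymp X$.

Condition \eqref{eq:dual} holds with $k=t+r$, by the generalised von Neumann argument of \cite{GT2}. Indeed, pass to $\Z/p\Z$ for a sufficiently large prime $p\asymp H$. Expand each cutoff $\1_{[H]}(n_i)$ into characters, at a total cost of $O(\log^rX)$. Any character of a coordinate proportional to the linear part of $\psi_j$ can be absorbed into $f$ without changing its Gowers norm. Every other factor is a function, bounded by $\log X$, of a form that is constant in some direction in which $\psi_j$ is not. We shift $\mathbf n$ in these directions and apply Cauchy--Schwarz once for each of them. This removes all factors except $f$.

Proposition \ref{prop:dual} now gives
\[
 T_{j-1}\ge\frac{T_j}{25\log X}-O\bigl(H^re^{-(\log X)^c}\bigr)\qquad(1\le j\le t).
\]

It remains to evaluate $T_t$. For squarefree $u\le H$, the number of $\mathbf n\in[H]^r$ with $u\mid\prod_i\psi_i(\mathbf n)$ is $\nu(u)H^r+O(uH^{r-1})$. Here $\nu$ is multiplicative and $1-\nu(p)=(1-1/p)^t\beta_p$. Since the linear parts are pairwise non-proportional, $\beta_p=1+O(p^{-2})$. The fundamental lemma therefore gives $T_t=(\mathfrak S+o(1))H^r$. As $T_0$ is the quantity to be bounded, this proves (i).

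For (ii), repeat the argument with the primes in place of $\mathbf P_2$, using the upper bound of Proposition \ref{prop:dual}. Then let $\eps\to0$, and recall that $2/\vartheta=8/(7\theta-1)$.
\end{proof}

\end{document}
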